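# A short proof that comparison fails for the special Lagrangian potential equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brustad showed that the comparison principle for $\sum_i\arctan\lambda_i(D^2w)=f(x)$ can fail when the continuous phase $f$ attains a value $(n-2k)\pi/2$. We derive his theorem, for all $n$ and $k$, from one identity of one-variable calculus and the stability of viscosity solutions. The proof needs neither eigenvalue interlacing nor a case analysis on the singular set. The two functions it produces are both solutions, and their difference is $1-\sum_i|x_i|$.

## 1. Introduction

For a real symmetric $n\times n$ matrix $X$, let $F(X)=\sum_{i=1}^n\arctan\lambda_i(X)$. The operator $F$ is continuous and elliptic: $X\le Y$ implies $F(X)\le F(Y)$. We consider the equation
$$F(D^2w)=f(x)\tag{1}$$
with a continuous phase $f$.

A continuous function $w$ is a (viscosity) *subsolution* if $F(D^2\varphi(p))\ge f(p)$ whenever $\varphi\in C^2$ and $w-\varphi$ has a local maximum at $p$. It is a *supersolution* if the reverse inequality holds at local minima, and a *solution* if it is both. The *comparison principle* on a bounded open set $\Omega$ asserts that a subsolution lying below a supersolution on $\partial\Omega$ also lies below it in $\Omega$.

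### Known results

Put $\theta_k=(n-2k)\pi/2$ for $0\le k\le n$. Harvey and Lawson asked whether comparison holds for every continuous phase with values in $(-n\pi/2,n\pi/2)$; see [3, 5]. Cirant and Payne [3] proved that it does if the phase avoids the values $\theta_k$. Brustad answered the general question in the negative.

**Theorem (Brustad [2]).** *For every $n\ge1$ and $0\le k\le n$ there are a continuous phase $f_k$ on $\mathbb R^n$ with $f_k(0)=\theta_k$, a subsolution $v$ and a supersolution $u$, such that $v-u$ has an isolated maximum at the origin. Moreover, $v(0)>u(0)$ and $v\le u$ on the boundary of $(-1,1)^n$.*

Brustad's two functions are not solutions. Bhattacharya and Ogden [1] later constructed, for every $n\ge2$, a continuous phase with values in $(-n\pi/2,n\pi/2)$ and a continuum of solutions on the unit ball with the same boundary values.

Both papers check the viscosity inequalities directly on the singular set.

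- In [2], the coordinates of a contact point are sorted by type and by whether they vanish. Contact is excluded in some cases. In the others, lower bounds for the test Hessian along a coordinate subspace are converted into bounds for its eigenvalues, a step that rests on Cauchy interlacing. A symmetry argument then gives the supersolution.
- In [1], the singular set is divided into positive, negative and mixed strata. These are treated by excluding test functions, by interlacing, and by a formula for rank-one perturbations.

### What is new

Fix $n\ge1$ and $0\le k\le n$. Let $\sigma_i=-1$ for $i\le k$ and $\sigma_i=1$ for $i>k$. We keep Brustad's phase
$$f_k(x)=\sum_{i=1}^n\sigma_i\,c(x_i),\qquad c(t)=\arctan\left(\tfrac38|t|^{-1/2}\right),\quad c(0)=\tfrac\pi2 .$$
It is continuous, and $f_k(0)=\theta_k$. Since $0<c\le\pi/2$, it takes values in $(-n\pi/2,n\pi/2)$ when $0<k<n$.

**Theorem 1.** *For every $a\in[0,\infty)^n$, the function*
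$$w_a(x)=\sum_{i=1}^n\sigma_i\left(\tfrac12|x_i|^{3/2}+a_i|x_i|\right)$$
*is a viscosity solution of $F(D^2w)=f_k$ in $\mathbb R^n$.*

Brustad's theorem follows at once. Taking each $a_i$ to be $0$ or $1$, we see that
$$v=w_0+1-\sum_{i\le k}|x_i|\qquad\text{and}\qquad u=w_0+\sum_{i>k}|x_i|$$
are solutions. Their difference
$$v-u=1-\sum_{i=1}^n|x_i|\tag{2}$$
has a strict global maximum, equal to $1$, at the origin, and it is nonpositive on the boundary of $(-1,1)^n$.

The building blocks $|t|^{3/2}$ and $|t|$ are Brustad's. The idea of adding a corner to a power singularity without changing the phase appears in [1]. The stability lemma below is standard.

Our contribution is the proof. We observe that all the $w_a$ are limits of smooth functions with diagonal Hessians whose phases converge *locally uniformly* to the same $f_k$. This makes it unnecessary to examine test functions on the singular set, and it gives the sub- and supersolution properties together.

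Section 2 contains the whole proof. Sections 3 and 4 give by-products, including $C^{1,\alpha}$ counterexamples for every $\alpha<1$.

## 2. The proof

We use the most elementary form of the stability of viscosity solutions [4, §6], and include its proof for completeness.

**Lemma.** *Let $w^\varepsilon\in C^2(\mathbb R^n)$ and $f^\varepsilon\in C(\mathbb R^n)$ converge locally uniformly to $w$ and $f$ as $\varepsilon\to0$. If $F(D^2w^\varepsilon)\ge f^\varepsilon$, then $w$ is a subsolution of (1). If $F(D^2w^\varepsilon)\le f^\varepsilon$, then $w$ is a supersolution.*

*Proof.* Let $w-\varphi$ have a local maximum at $p$. Adding $|x-p|^4$ to $\varphi$ makes the maximum strict without changing $D^2\varphi(p)$. Then $w^\varepsilon-\varphi$ has local maxima at points $p_\varepsilon\to p$, and so
$$F(D^2\varphi(p_\varepsilon))\ge F(D^2w^\varepsilon(p_\varepsilon))\ge f^\varepsilon(p_\varepsilon).$$
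Let $\varepsilon\to0$. The second statement is symmetric. ∎

**Proof of Theorem 1.** For $s\ge0$ put
$$g_s(t,\varepsilon)=\tfrac12r^{3/2}+sr,\qquad r=\sqrt{t^2+\varepsilon^2},$$
and let primes denote derivatives in $t$. For $r>0$ we have $g_s'=(\tfrac34r^{-1/2}+sr^{-1})\,t$. Differentiating again and using $t^2=r^2-\varepsilon^2$ gives
$$g_s''=\tfrac38r^{-1/2}+\varepsilon^2\left(\tfrac38r^{-5/2}+sr^{-3}\right).\tag{3}$$
Thus $g_s''\to+\infty$ as $r\to0$, so $\arctan g_s''$ extends continuously to the whole $(t,\varepsilon)$-plane. By (3), its value on the line $\varepsilon=0$ is $c(t)$, *whatever $s$ is*. By uniform continuity on compact sets, $\arctan g_s''(\cdot,\varepsilon)\to c$ locally uniformly as $\varepsilon\to0$.

For $\varepsilon>0$, the function $w^\varepsilon(x)=\sum_i\sigma_i\,g_{a_i}(x_i,\varepsilon)$ is smooth and has a diagonal Hessian. As $\varepsilon\to0$,
$$w^\varepsilon\to w_a\qquad\text{and}\qquad F(D^2w^\varepsilon)=\sum_{i=1}^n\sigma_i\arctan g_{a_i}''(x_i,\varepsilon)\to f_k$$
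locally uniformly. By the Lemma with $f^\varepsilon=F(D^2w^\varepsilon)$, the function $w_a$ is a solution. ∎

## 3. Remarks

**Brustad's original pair.** The specific functions in [2, Proposition 2.1] are
$$v_k=v-\tfrac34+\tfrac12\sum_{i\le k}|x_i|^{3/2},\qquad u_k=u-\tfrac14-\tfrac12\sum_{i>k}|x_i|^{3/2}.$$
The proof covers them too. Add $\sum_{i\le k}g_0(x_i,\varepsilon)$ to the smooth approximation of $v$, and subtract $\sum_{i>k}g_0(x_i,\varepsilon)$ from that of $u$. Since $g_0''>0$, the first phase can only increase and the second can only decrease. By the Lemma, $v_k$ is a subsolution and $u_k$ is a supersolution.

**Other domains.** Comparison for $f_k$ fails on every bounded open set $\Omega$ containing the origin. It suffices to replace the constant $1$ in $v$ by $\min_{\partial\Omega}\sum_i|x_i|>0$.

**Nonuniqueness.** For $0\le\tau\le1$ we have $u+\tau(v-u)=\tau+w_a$, where $a_i=\tau$ for $i\le k$ and $a_i=1-\tau$ for $i>k$. By Theorem 1 and (2), these are distinct solutions that agree on the boundary of $\{\sum_i|x_i|<1\}$. So the Dirichlet problem on this domain has a continuum of solutions for Brustad's own phase. Nonuniqueness was first proved in [1], on the round ball and with a different phase. We do not reprove the result for the ball.

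**Why the example works.** Take $n=1$ and $k=0$, and regard $t$ as a function of the slope $y=w'(t)$. The equation becomes $dt/dy=\frac83\sqrt{|t|}$, which is Peano's classical example of nonuniqueness. Its solutions may rest at $t=0$ for any interval $-a\le y\le a$. That interval is the corner $a|t|$ of $w_a$.

## 4. Counterexamples without corners

The examples above, like those in [1, 2], have corners. The same argument shows that corners are not needed. To my knowledge this is new.

**Theorem 2.** *Let $0<\alpha<1$ and $0\le k\le n$. There are a continuous phase $f$ with $f(0)=\theta_k$ and viscosity solutions $u,v\in C^{1,\alpha}_{\rm loc}(\mathbb R^n)$ of (1) such that $v-u$ has a strict global maximum at the origin. If $0<k<n$, then $|f|<n\pi/2$.*

*Proof.* We replace $|t|$ and $\frac12|t|^{3/2}$ by two functions $m,h\in C^{1,\alpha}_{\rm loc}(\mathbb R)$.

Let $K\subset[0,1]$ be the Cantor set obtained by repeatedly keeping the two end intervals of relative length $\rho=2^{-1/\alpha}<\frac12$. Put $E=K\cup(-K)$. Let $\gamma$ be the Cantor function of $K$, extended by $1$ on $[1,\infty)$. It is nondecreasing, $\alpha$-Hölder and locally constant off $K$, and it vanishes only at $0$. Hence
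$$m(t)=\int_0^{|t|}\gamma$$
is convex, of class $C^{1,\alpha}_{\rm loc}$, and locally affine off $E$. Also $m(t)>m(0)=0$ for $t\ne0$.

Next put
$$q(t)=\operatorname{dist}(t,E)^{-(1-\alpha)^2/2},$$
a continuous map from $\mathbb R$ to $(0,\infty]$. The set $K$ is null, and its gaps of generation $j\ge0$ are $2^j$ intervals of length at most $\rho^j$. Therefore
$$\int_0^1q^{1/(1-\alpha)}\le C\sum_{j\ge0}2^j\rho^{\,j(1+\alpha)/2}<\infty,$$
because $2\rho^\alpha=1$ and $(1+\alpha)/2>\alpha$. Since $q$ is even and $\operatorname{dist}(t,E)=|t|-1$ for $|t|>1$, it follows that $q\in L^{1/(1-\alpha)}_{\rm loc}(\mathbb R)$. By Hölder's inequality, a second primitive $h$ of $q$ lies in $C^{1,\alpha}_{\rm loc}$.

For $s\ge0$, let $G_s(\cdot,\varepsilon)$ be the convolution of $h+sm$ with a nonnegative smooth mollifier supported in $[-\varepsilon,\varepsilon]$. We claim that
$$G_s''(t,\varepsilon)\to q(t_0)\qquad\text{as }(t,\varepsilon)\to(t_0,0^+).$$
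If $t_0\notin E$, this holds because $(h+sm)''=q$ is finite and continuous near $t_0$. If $t_0\in E$, the convexity of $m$ gives
$$G_s''(t,\varepsilon)\ge\inf_{[t-\varepsilon,\,t+\varepsilon]}q\to\infty .$$
Thus $\arctan G_s''(\cdot,\varepsilon)\to\arctan q$ locally uniformly, with $\arctan\infty=\pi/2$.

As in Section 2, the Lemma now shows that $\sum_i\sigma_i(h+a_im)(x_i)$ solves (1) for every $a\in[0,\infty)^n$, with the phase $f(x)=\sum_i\sigma_i\arctan q(x_i)$. This phase has the stated properties, since $0\in E$ and $0<\arctan q\le\pi/2$. Let $v$ correspond to $a_i=1$ for $i\le k$ and $a_i=0$ for $i>k$, and let $u$ correspond to the opposite choice. Then $v-u=-\sum_i m(x_i)$, which has a strict global maximum at the origin. ∎
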